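\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\heading}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Regular toroids and generation of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sercombe showed that every affine algebraic group, smooth or not, has a maximal toroid. Over a perfect field we prove a substitute for the conjugacy theorem. The toroids of lexicographically largest isomorphism type form one family over a rational variety, and quotient maps preserve them. No other class of maximal toroids is stable under deformations and quotients. We also show that, over a perfect field, the toroids of a connected group generate a normal subgroup with unipotent quotient, except possibly over small finite fields of characteristic $2$ or $3$. This fails over every imperfect field. Sercombe's two questions on generation by Cartan subgroups have negative answers over every field of positive characteristic.
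\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, the maximal tori of a smooth affine algebraic group are conjugate, and a surjective homomorphism takes maximal tori to maximal tori. It is for these reasons that roots, weights and the Weyl group are invariants of the group.

For restricted Lie algebras conjugacy is lost, but the toral subalgebras of largest dimension retain much of it. Extending work of Winter \cite{Wi}, Premet \cite{Pr} connected any two of them by elementary switchings. By results of Farnsteiner and Voigt \cite{FV,Fa} they form an irreducible variety, which gives rise to an analogue of the Weyl group. They are also preserved by surjections. See \cite[\S\S1--2]{BFS} for an account.

Sercombe \cite{Se1} recently placed both theories in one framework. He calls a connected group of multiplicative type a \textit{toroid}. He proves that every affine algebraic group has maximal toroids, and that they correspond bijectively to its Cartan subgroups. Maximal toroids need not be isomorphic, and he poses the problem of finding a subclass whose members are alike enough to play the role of maximal tori. In this paper we solve that problem over infinite perfect fields, and show that the solution is unique. We then answer the five generation questions raised in \cite{Se1}.

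Throughout, $k$ is a field of characteristic $p>0$ with algebraic closure $\kb$, and $G$ is an affine $k$-group scheme of finite type with Lie algebra $\g$. Subgroups are subgroup schemes, $G_r$ is the $r$'th Frobenius kernel, and a \textit{quotient map} is a faithfully flat homomorphism.

For any toroid $T$ there are unique integers $d\geq 0$ and $a_1\geq\dots\geq a_n\geq 1$ with
$$T_{\kb}\cong \Gm^d\times\mu_{p^{a_1}}\times\dots\times\mu_{p^{a_n}}.$$
The \textit{type} of $T$ is the sequence $\tau(T)=(d,a_1,\dots,a_n,0,0,\dots)$. We order types lexicographically, and call a toroid of $G$ \textit{regular} if no toroid of $G_{\kb}$ has larger type. A proper subtoroid has smaller type, so regular toroids are maximal. If $G$ is smooth they are the maximal tori. If $G$ has height $1$ and $k=\kb$, they correspond to the toral subalgebras of largest dimension.

A \textit{family of toroids} of $G$ over a $k$-scheme $B$ is a closed subgroup scheme of $G_B$ which is of multiplicative type over $B$ and has connected fibres. Our main result strengthens the existence theorem \cite[Thm.\ 1.1]{Se1} as follows.

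\begin{theorem}\label{main} Let $G$ be an affine algebraic group over a perfect field $k$.

(a) There is a smooth, geometrically integral, $k$-rational variety $B$, and a family of toroids of $G$ over $B$, whose fibres at the points of $B(\kb)$ are exactly the regular toroids of $G_{\kb}$. In particular, if $k$ is infinite then $G$ has a regular toroid.

(b) If $f:G\to Q$ is a quotient map and $T$ is a regular toroid of $G$, then $f(T)$ is a regular toroid of $Q$.
\end{theorem}

Over every imperfect field there are groups with no regular toroid (Example \ref{experfect}). We do not know whether regular toroids always exist over finite fields.

The lexicographic order may look arbitrary, but it is forced. For $k=\kb$, call a toroid $T'$ of $G$ a \textit{deformation} of $T$ if both are fibres of one family over a connected $k$-scheme of finite type.

\begin{theorem}\label{char} Assume $k=\kb$. For a toroid $T$ of $G$, the following are equivalent:

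(i) $T$ is regular.

(ii) For every deformation $T'$ of $T$ and every quotient map $f:G\to Q$, the toroid $f(T')$ is maximal in $Q$.

(iii) For every deformation $T'$ of $T$ and every $r\geq 0$, the image of $T'$ is a maximal toroid of $G/G_r$.
\end{theorem}

\begin{corollary}\label{unique} Assume $k=\kb$. There is exactly one way to assign to every affine algebraic $k$-group a non-empty set of maximal toroids so that the assignment is stable under deformations and quotient maps. It is to take the regular toroids.
\end{corollary}

The candidate proposed in \cite[\S1]{Se1} is different: it consists of the toroids $T$ for which $T_r$ has the largest possible order, with $r$ large. Example \ref{zassenhaus} shows that such toroids need not be isomorphic to each other, and need not have maximal image under a quotient map.

Let $k=\kb$ and let $T$ be a toroid of $G$. Write $\Emb(T,G)$ for the scheme of injective homomorphisms $T\to G$. Let $W(G,T)\subseteq\Aut(T)$ be the stabiliser of the connected component which contains the inclusion. For regular $T$, this is the Weyl group if $G$ is smooth and connected, and the toral stabiliser of \cite{Fa,BFS} if $G$ has height $1$.

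\begin{corollary}\label{weyl} Assume $k=\kb$, and let $T$ and $T'$ be regular toroids of $G$.

(a) $\Aut(T)$ permutes the connected components of $\Emb(T,G)$ transitively, and $W(G,T)$ is finite.

(b) There is an isomorphism $T\to T'$ which identifies $W(G,T)$ with $W(G,T')$, and which preserves the weights, with multiplicities, of all representations of $G$ at once.
\end{corollary}

We next consider generation. Let $G_t$ and $G_c$ be the subgroups of $G$ generated by its toroids and by its Cartan subgroups respectively. Sercombe proves that $G_1\subseteq G_c$ \cite[Thm.\ 1.8]{Se1}. He asks whether $G_t$ and $G_c$ are normal. He also asks whether $G=G_t$ when $G$ is perfect, or when $G$ has no non-trivial unipotent subgroup, and whether $G=G_c$ when all unipotent subgroups have height at most $1$. For smooth groups the structure of $G_t$ is given by \cite[Prop.\ A.2.11]{CGP}. We remove the smoothness hypothesis.

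\begin{theorem}\label{gen} Let $G$ be an affine algebraic group over a perfect field $k$.

(a) Assume that $p>3$ or $|k|\geq\dim\g$. Then $G_t$ is normal in $G$, and it is the smallest normal subgroup of $G^{\circ}$ with unipotent quotient. Its formation commutes with all field extensions. In particular, if $G$ is connected and perfect then $G=G_t$.

(b) If $G$ is connected and has no non-trivial unipotent subgroup, then $G=G_t$.
\end{theorem}

When $|k|<\dim\g$, and only then, the proof of (a) uses the classification of simple Lie algebras. We have not settled (a) when $p\leq 3$ and $|k|<\dim\g$. In the generality in which they were asked, all five questions have negative answers.

\begin{theorem}\label{counter} (a) Over every imperfect field there are connected affine algebraic groups $G$ of each of the following kinds:
\begin{itemize}
\item[(i)] $G_t$ is not normal in $G$;
\item[(ii)] $G$ is perfect and $G\neq G_t$;
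\item[(iii)] $G$ has no non-trivial unipotent subgroup and $G\neq G_t$.
\end{itemize}
(b) Over every field of characteristic $p$ there are connected affine algebraic groups $G$ of each of the following kinds:
\begin{itemize}
\item[(iv)] $G_c$ is not normal in $G$;
\item[(v)] all unipotent subgroups of $G$ have height at most $1$ and $G\neq G_c$;
\item[(vi)] $G$ is not generated by its nilpotent subgroups.
\end{itemize}
\end{theorem}

A recent preprint of Sercombe \cite{Se2} studies the lifting of toroids along quotient maps, and a class of ``strongly maximal'' toroids. Only excerpts of it were available to us. We therefore claim no priority for the lifting results of \S\ref{prelim}, which we prove in full, and we do not compare his class with ours.

\section{Preliminaries}\label{prelim}

We use the following results of \cite{Se1}, which hold over any field.
\begin{itemize}
\item[(S1)] Every toroid lies in a maximal one. The maximal toroids of a smooth group are its maximal tori. A maximal toroid stays maximal over $\kb$. (Thm.\ 1.1 and Cor.\ 1.6.)
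\item[(S2)] The Cartan subgroups of $G$ are the groups $Z_G(T)^{\circ}$ with $T$ a maximal toroid, and $Z_G(T)^{\circ}/T$ is then unipotent. (Thm.\ 1.2 and its proof.)
\item[(S3)] A connected group with no non-trivial toroid is unipotent. The toroids of a connected nilpotent group are central. (Lem.\ 3.1 and Thm.\ 1.9.)
\end{itemize}

We also use some standard facts. Toroids are linearly reductive. A family of toroids is \'etale locally constant, and over a connected normal variety it is split by a connected finite \'etale cover \cite[X, 4.5, 5.16]{SGA3}. So the type of its fibres, and their weight multiplicities on a representation of $G$, are locally constant. An extension of one toroid by another is a toroid, and the same holds for families \cite[XVII, 7.1.1]{SGA3}. The kernels $G_r$ are schematically dense in $G^{\circ}$. Groups of height at most $1$ are equivalent to restricted Lie algebras, and $|G_1|=p^{\dim\g}$ \cite[II, \S7]{DG}. We write $\langle x\rangle$ for the restricted subalgebra generated by $x$.

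For the rest of this section $k$ is perfect. Let $F^r:G\to G^{(p^r)}$ be the relative Frobenius map. There is a unique subgroup $G^{[r]}$ of $G$ with
$$(G^{[r]})^{(p^r)}=F^r(G)\cong G/G_r.$$
Its ideal is $\{a\in k[G]: a^{p^r}=0\}$. Thus $(G^{[1]})^{[r]}=G^{[r+1]}$, and $G^{[r]}$ is smooth for large $r$. Let $h(G)$ be the least $r$ for which it is smooth. Our aim is to lift toroids from $G^{[1]}$ to $G$.

\begin{lemma}\label{character} Let $T$ be a maximal toroid of $G$. A character $\chi$ of $G_{\kb}$ which is trivial on $T_{\kb}$ is trivial on $(G_1)_{\kb}$.
\end{lemma}
\begin{proof} By (S1) we may assume $k=\kb$. By (S2), $\chi$ is trivial on $Z_G(T)^{\circ}$, so $d\chi$ kills $\g^T$. Being $T$-invariant, $d\chi$ also kills the other weight spaces. Hence $d\chi=0$.
\end{proof}

For a toroid $S$ of $G^{[1]}$, put
$$Z_S:=Z_G(S)\cap F^{-1}(S^{(p)}),\qquad K_S:=Z_S/S.$$

\begin{lemma}\label{key} Let $S$ be a toroid of $G^{[1]}$.

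(a) The group $K_S$ has height at most $1$, and $F$ induces an exact sequence
\begin{equation}\label{exact} 1\to Z_{G_1}(S)/S_1\to K_S\to S^{(p)}/F(S)\to 1.\end{equation}

(b) Every toroid $T$ of $G$ with $T^{[1]}=S$ satisfies $S\subseteq T\subseteq Z_S$. Conversely, the preimage $T\subseteq Z_S$ of any maximal toroid of $K_S$ is a toroid with $T^{[1]}=S$.
\end{lemma}
\begin{proof} (a). We may assume $k=\kb$. The Frobenius map of $K_S$ is trivial because $F(Z_S)\subseteq S^{(p)}$. It remains to show that $F(Z_S)=S^{(p)}$. Put $P=F^{-1}(S^{(p)})$. Since $S\subseteq G^{[1]}$ we have $F(P)=S^{(p)}$, so it suffices to prove that $P=G_1Z_S$.

Take a faithful representation $V$ of $G$. Let $e=(e_\chi)$ be the tuple of projections onto the weight spaces of $S$, a point of the affine space $\prod_\chi\End(V)$. The stabiliser of $e$ under conjugation is the centraliser of $S$. So the orbit $O=P\cdot e$ is a subscheme isomorphic to $P/Z_S$. As $F(P)=S^{(p)}$ fixes $F(e)$, the Frobenius map is constant on $O$. Hence $O$ is the spectrum of a finite local algebra in which every element of the maximal ideal has $p$'th power zero. Its length is therefore at most $p^{\dim T_eO}$.

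Let $e'\in O(k[\epsilon])$ be a tangent vector. After a faithfully flat extension of $k[\epsilon]$ it is conjugate to $e$ by a point of $P$. So $s\mapsto\sum\chi(s)e'_\chi$ is a homomorphism $S_{k[\epsilon]}\to G_{k[\epsilon]}$ deforming the inclusion. Since $H^1(S,\g)=0$, it is conjugate to the inclusion by an element of $\g\subseteq G(k[\epsilon])$. Thus $\dim T_eO\leq\dim\g-\dim\g^S$.

On the other hand, the subscheme $G_1\cdot e\cong G_1/Z_{G_1}(S)$ of $O$ has length $p^{\dim\g-\dim\g^S}$. Hence $O=G_1\cdot e$, which means that $P=G_1Z_S$.

(b). The first assertion is clear. For the second, $T$ is an extension of toroids, hence a toroid. Lemma \ref{character}, applied to $K_S=(K_S)_1$, shows that $T/S$ maps onto the toroid $S^{(p)}/F(S)$. As $S\subseteq T$, this gives $F(T)=S^{(p)}$.
\end{proof}

Call a toroid $T$ of $G$ \textit{$F$-maximal} if $T^{[r]}$ is a maximal toroid of $G^{[r]}$ for every $r\geq 0$. Equivalently, $T$ has maximal image in every $G/G_r$.

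\begin{proposition}\label{lift} Let $f:G\to Q$ be a quotient map.

(a) $G$ has an $F$-maximal toroid.

(b) If $T$ is $F$-maximal in $G$, then $f(T)$ is a maximal toroid of $Q$.

(c) Every toroid of $Q$ is the image of a toroid of $G$. Hence $f(G_t)=Q_t$.
\end{proposition}
\begin{proof} (a). If $G$ is smooth, take a maximal torus. Otherwise $G^{[1]}$ has an $F$-maximal toroid $S$, by induction on $h(G)$. Lemma \ref{key} gives a toroid $T'$ with $T'^{[1]}=S$. Any maximal toroid $T\supseteq T'$ has $T^{[1]}=S$ by maximality of $S$, so it is $F$-maximal.

(b). We may assume $k=\kb$. Let $S\supseteq f(T)$ be a toroid. As $T$ is also $F$-maximal in $f^{-1}(S)$, we may assume $Q=S$. Let $\psi$ be a character of $S$ which is trivial on $f(T)$, and put $\chi=\psi\circ f$. If $\chi$ is trivial on $G_r$, then Lemma \ref{character} for $G/G_r$ shows that it is trivial on $G_{r+1}$. So $\chi$ is trivial on $G^{\circ}$. Since $f(G^{\circ})=S$, the character $\psi$ is trivial. Hence $f(T)=S$.

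(c). Given a toroid $S$ of $Q$, apply (a) and (b) to $f^{-1}(S)\to S$.
\end{proof}

\section{Regular toroids}

This section contains the proofs of Theorems \ref{main} and \ref{char} and their corollaries. The field $k$ is still perfect.

\begin{lemma}\label{types} Assume $k=\kb$. Then $G$ has a regular toroid. A toroid $T$ of $G$ is regular if and only if $T^{[1]}$ is regular in $G^{[1]}$ and $|T/T^{[1]}|$ is as large as possible subject to this condition. Regular toroids are $F$-maximal.
\end{lemma}
\begin{proof} If $T$ has type $(d,a_1,\dots,a_n,0,\dots)$ with $a_n\geq1$, then $T^{[1]}$ has type $(d,a_1-1,\dots,a_n-1,0,\dots)$ and $|T/T^{[1]}|=p^n$. So comparing types amounts to comparing first $\tau(T^{[1]})$ and then $n$. By Lemma \ref{key}, every toroid of $G^{[1]}$ has the form $T^{[1]}$. This gives the second assertion. The first follows by induction on $h(G)$, because $n\leq\dim\g$ and the smooth case is covered by (S1). Finally, if $T$ is regular then each $T^{[r]}$ is regular, hence maximal, in $G^{[r]}$.
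\end{proof}

We shall parametrise toral subalgebras by sufficiently general elements, a device familiar from \cite{Pr,Fa}. Let $y$ be an element of an $n$-dimensional restricted Lie algebra over $\kb$. Then $\langle y\rangle$ is the direct sum of a $p$-nilpotent subalgebra and a toral subalgebra $\mathfrak t(y)$. The latter is spanned by the $y^{[p]^i}$ with $n\leq i<2n$. Every toral subalgebra equals $\langle y\rangle=\mathfrak t(y)$ for some $y$: take a basis with $t_i^{[p]}=t_i$, and put $y=\sum\lambda_it_i$ with the $\lambda_i$ linearly independent over $\mathbb F_p$.

\heading{Proof of Theorem \ref{main}(a).}
\begin{proof} We use induction on $h(G)$. If $G$ is smooth, let $B$ be its variety of maximal tori, which is $k$-rational by \cite[XIV, 6.1]{SGA3}. Otherwise, let $\mathcal S$ be a family over a variety $B'$ with the required properties for $G^{[1]}$.

\textit{Step 1: a bundle of restricted Lie algebras.} Using Frobenius relative to $B'$, form the closed subgroup scheme
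$$\mathcal Z=Z_{G_{B'}}(\mathcal S)\cap F^{-1}(\mathcal S^{(p)})$$
of $G_{B'}$. The quotient $\mathcal K=\mathcal Z/\mathcal S$ is an affine group scheme of finite type over $B'$, and its formation commutes with base change \cite[VIII, 5.1; IX, 2.3]{SGA3}. Its fibre at $b\in B'(\kb)$ is $K_S$, where $S=\mathcal S_b$.

By (\ref{exact}), the order of $K_S$ depends only on $\tau(S)$ and $\dim\g_{\kb}^S$, so it is independent of $b$. As $K_S$ has height at most $1$, the same holds for $\dim\Lie(K_S)$. Since $B'$ is reduced, the conormal sheaf of the identity section of $\mathcal K$ is locally free. So its dual $\mathfrak z=\Lie(\mathcal K)$ is a vector bundle of restricted Lie algebras, with fibres $\Lie(K_S)$.

\textit{Step 2: toral subbundles give families.} Let $U$ be a reduced $B'$-scheme of finite type, and let $\mathfrak t\subseteq\mathfrak z_U$ be a subbundle whose fibres at $\kb$-points are toral subalgebras. As $U$ is reduced, $\mathfrak t$ is an abelian restricted subalgebra. The associated finite locally free group of height at most $1$ has \'etale Cartier dual, so it is of multiplicative type. The inclusion of $\mathfrak t$ gives a homomorphism from this group to $\mathcal K_U$ \cite[VII$_{\mathrm A}$, 7.2]{SGA3}. This map is finite and is a closed immersion on fibres, so it is a closed immersion. The preimage of its image in $\mathcal Z_U$ is an extension of one family of toroids by another. Hence it is a family $\mathcal T(\mathfrak t)$ of toroids of $G$ over $U$.

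\textit{Step 3: the family.} Let $\mathbb V$ be the total space of $\mathfrak z$. It is smooth, geometrically integral and $k$-rational. Let $y$ be the tautological section of $\mathfrak z_{\mathbb V}$, and let $n$ be the rank of $\mathfrak z$. Let $B\subseteq\mathbb V$ be the non-empty open set where the sections $y^{[p]^i}$, $n\leq i<2n$, span a space of the largest dimension, say $m$. Then $m$ is the largest dimension of a toral subalgebra of any $\mathfrak z_b$ with $b\in B'(\kb)$. Over $B$ these sections span a subbundle $\mathfrak t$. Its fibres at $\kb$-points are exactly the $m$-dimensional toral subalgebras of the various $\mathfrak z_b$.

So the fibres of $\mathcal T(\mathfrak t)$ at $\kb$-points are the toroids $T$ such that $S\subseteq T\subseteq Z_S$ and $|T/S|=p^m$, for some regular toroid $S$ of $G^{[1]}_{\kb}$. For such $T$ the toroid $T/S$ is maximal in $K_S$, so $T^{[1]}=S$ by Lemma \ref{key}(b). The same lemma shows that $|T/T^{[1]}|\leq p^m$ whenever $T^{[1]}$ is regular, and that $T$ is one of these fibres if equality holds. By Lemma \ref{types}, the fibres are exactly the regular toroids.

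If $k$ is infinite then $B(k)\neq\emptyset$, because $B$ is $k$-rational.
\end{proof}

The remaining results rest on two lemmas about deformations.

\begin{lemma}\label{deform} Assume $k=\kb$. Let $T$ be a toroid of $G$ which is not regular, and suppose that $T^{[1]}$ is regular in $G^{[1]}$. Then $T$ is a fibre of a family over an irreducible variety $U$, whose fibres over a non-empty open subset of $U$ are not maximal toroids.
\end{lemma}
\begin{proof} Apply Steps 1--3 above to a family $\mathcal S$ given by Theorem \ref{main}(a) for $G^{[1]}$. Choose $b\in B'(k)$ with $\mathcal S_b=T^{[1]}$. Then $\mathfrak s=\Lie(T/T^{[1]})$ is a toral subalgebra of $\mathfrak z_b$ of some dimension $d<m$. Choose $y_0\in\mathfrak z_b\subseteq\mathbb V(k)$ with $\langle y_0\rangle=\mathfrak s$.

Let $\operatorname{Spec}R$ be an affine neighbourhood of $y_0$ in $\mathbb V$. Since $R$ is Noetherian, there is a relation
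$$y^{[p]^N}=\textstyle\sum_{i<N}c_i\,y^{[p]^i},\qquad c_i\in R.$$
Let $\mathfrak a$ be the abelian restricted Lie algebra over $R$ with basis $w,w^{[p]},\dots,w^{[p]^{N-1}}$, in which $w$ satisfies the same relation. Sending $w$ to $y$ defines a homomorphism $\mathfrak a\to\mathfrak z_R$. The equation $a^{[p]}=a$ in $\mathfrak a$ defines an \'etale $R$-scheme, as its Jacobian matrix is minus the identity.

The fibre of $\mathfrak a$ at $y_0$ maps onto $\mathfrak s$, and hence so does its toral part. So there are $d$ solutions of $a^{[p]}=a$ in this fibre which map to a basis of $\mathfrak s$. They extend to solutions over a connected \'etale neighbourhood $U$ of $y_0$. This $U$ is smooth, hence irreducible. After shrinking $U$, the images of the solutions span a toral subbundle of $\mathfrak z_U$ of rank $d$. Step 2 turns it into a family which has $T$ as a fibre.

The preimage of $B$ in $U$ is open and non-empty. At a point lying over $y_1\in B(k)$, our subbundle lies in $\langle y_1\rangle$, and so in $\mathfrak t(y_1)$. The latter has dimension $m>d$. Hence the corresponding toroid is not maximal.
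\end{proof}

\begin{lemma}\label{open} Assume $k=\kb$. Let $f:G\to Q$ be a quotient map and let $T$ be a toroid of $G$. Let $\mathcal S$ be a family of toroids of $Q$ over a variety $U$, with $\mathcal S_{u_0}=f(T)$. Then for every $k$-point $u$ of some neighbourhood of $u_0$ there is a deformation $T'$ of $T$ with $f(T')=\mathcal S_u$.
\end{lemma}
\begin{proof} \'Etale maps are open, so we may assume that $U$ is affine and $\mathcal S$ is split. Then there is a homomorphism $\phi:T_U\to Q_U$ with image $\mathcal S$ and $\phi_{u_0}=f|_T$.

Embed $G$ in $L=\mathrm{GL}_n$ and put $Y=L/\ker f$. This smooth variety has commuting actions of $L$ on the left and of $Q$ on the right. Let $T_U$ act on $Y_U$ by $t*z=t\,z\,\phi(t)^{-1}$. The fixed scheme of a group of multiplicative type acting on a smooth separated $U$-scheme is smooth over $U$ \cite[Prop.\ A.8.10]{CGP}. Let $E\subseteq L\times U$ be the preimage of this fixed scheme. Then $E\to U$ is flat, hence open.

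By construction, $(l,u)$ is a point of $E$ if and only if
$$l^{-1}tl\in G\quad\text{and}\quad f(l^{-1}tl)=\phi_u(t)$$
for all points $t$ of $T$. So the groups $l^{-1}Tl$ form a family of toroids of $G$ over $E$, and $f(l^{-1}Tl)=\mathcal S_u$. The image in $U$ of the connected component of $(1,u_0)\in E$ is the required neighbourhood.
\end{proof}

\begin{proposition}\label{escape} Assume $k=\kb$. Let $f:G\to Q$ be a quotient map, and let $T$ be a toroid of $G$ such that $f(T)$ is not regular. Then there is a deformation $T'$ of $T$, and an integer $r\geq0$, such that the image of $T'$ in $Q/Q_r$ is not a maximal toroid.
\end{proposition}
\begin{proof} Let $f_r:G\to Q/Q_r$ be the induced map. Suppose that no $f_r(T)$ is regular. For large $r$ the group $Q/Q_r$ is smooth, so $f_r(T)$ is not maximal, and we take $T'=T$.

Otherwise there is an $r$ such that $f_{r+1}(T)$ is regular and $f_r(T)$ is not. Then Lemma \ref{deform} applies to $f_r(T)$ in $Q/Q_r$. Apply Lemma \ref{open} to $f_r$ and the resulting family. The open sets given by the two lemmas meet, since the base is irreducible.
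\end{proof}

\heading{Proof of Theorems \ref{main}(b) and \ref{char}.}
\begin{proof} We may assume $k=\kb$. Let $T$ be regular. Every deformation of $T$ has the same type, so it is regular, and hence $F$-maximal. Proposition \ref{lift}(b) now gives (i)$\implies$(ii). The implication (ii)$\implies$(iii) is trivial, and (iii)$\implies$(i) is Proposition \ref{escape} with $f$ the identity. Finally, if $T$ were regular and $f(T)$ were not, then Proposition \ref{escape} would contradict (ii).
\end{proof}

\heading{Proof of Corollary \ref{unique}.}
\begin{proof} The regular toroids form such an assignment, by Theorem \ref{main}. Any such assignment consists of regular toroids, by Theorem \ref{char}. It contains all of them, since any two are deformations of each other by Theorem \ref{main}(a).
\end{proof}

\heading{Proof of Corollary \ref{weyl}.}
\begin{proof} Split the family of Theorem \ref{main}(a) over a connected finite \'etale cover $\widetilde B$ of $B$. Normalising the splitting at a point whose fibre is $T$, we obtain a morphism from $\widetilde B$ to the component of $\Emb(T,G)$ which contains the inclusion. So every regular toroid $T'$ is the image of some embedding $\theta$ in this component. The image of any embedding of $T$ is regular, and transitivity follows. Moreover $\theta$ identifies $W(G,T)$ with $W(G,T')$.

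Weight multiplicities are constant on each component of $\Emb(T,G)$. This completes (b). It also shows that $W(G,T)$ permutes the finitely many weights of a faithful representation. These generate the character group of $T$, so $W(G,T)$ is finite.
\end{proof}

We close the section by showing that order cannot replace type. The example exploits the known fact that restricted Zassenhaus algebras have maximal toral subalgebras of different dimensions; see \cite[\S7.6]{Str} for these algebras.

\begin{example}\label{zassenhaus} Let $k=\kb$, $n\geq2$ and $q=p^n$. Let $O$ be the divided power algebra with basis $x^{(i)}$, $0\leq i<q$, and let $\partial x^{(i)}=x^{(i-1)}$. Put
$$\mathfrak n=O\partial\oplus k\partial^p\oplus\dots\oplus k\partial^{p^{n-1}}\subseteq\Der(O).$$
This is a $\mathbb Z$-graded restricted Lie algebra. Let $N$ be the associated group of height $1$, and let $G=N\rtimes\mu_{p^2}$, with the action given by the grading.

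A toral subalgebra of $\Der(O)$ has dimension at most $n$, because $O$ is generated by $n$ of its weight vectors. The derivation $D=(1+x^{(q-1)})\partial$ has minimal polynomial $X^q-X$, as one sees on the cyclic vector $x^{(q-1)}$. So $\langle D\rangle$ is toral of dimension $n$. Since $\ad(x\partial)$ induces the grading modulo $p$, the algebra $\g$ is the direct sum of $\mathfrak n$ and a central toral line. Hence the largest toroids of $G_1$ are isomorphic to $\mu_p^{n+1}$.

A toroid $T\not\subseteq G_1$ contains $T^{[1]}=G^{[1]}=\mu_p\subseteq\mu_{p^2}$. So $\Lie(T\cap N)$ lies in the part of $\mathfrak n$ of degree divisible by $p$. This part is spanned by the $\partial^{p^i}$ with $i\geq1$ and the $x^{(jp+1)}\partial$. The latter span a restricted ideal with $p$-nilpotent quotient, and within it those with $j\geq1$ span a $p$-nilpotent ideal of codimension $1$. Thus $|T\cap N|\leq p$ and $|T|\leq p^3$. The toroid $\mu_p\times\mu_{p^2}$ given by $x\partial$ attains this bound, and it is regular.

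For $n=2$, therefore, both $\mu_p^3$ and $\mu_p\times\mu_{p^2}$ occur as toroids of largest order in $G$. For $n\geq3$, every toroid of largest order lies in $G_1$, so none of them maps onto the toroid $G/N=\mu_{p^2}$.
\end{example}

\section{Generation problems}

Here we prove Theorems \ref{gen} and \ref{counter}. The first lemma is needed only for small finite fields.

\begin{lemma}\label{simple} Let $\mathfrak l$ be a finite-dimensional simple Lie algebra over a finite field $k$ with $p>3$. Then $\ad x$ has the eigenvalue $1$ for some $x\in\mathfrak l$.
\end{lemma}
\begin{proof} Replacing $k$ by the centroid of $\mathfrak l$, we may assume that $\mathfrak l_{\kb}$ is simple. By the classification \cite{PS2} it is classical, of filtered Cartan type, or a Melikian algebra.

In the classical case, $\mathfrak l_{\kb}$ is the derived algebra of $\Lie(H)$ for an adjoint simple group $H$, and it has the same automorphisms as $H$ \cite{Ste}. So $\mathfrak l$ comes from a $k$-form of $H$, which is quasi-split by Lang's theorem. The highest root of a Borel pair over $k$ is Galois invariant. Its coroot gives an element of $\mathfrak l$ with the eigenvalue $2$, and we divide by $2$.

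In the other cases we use two facts from \cite[\S3]{PS1} and \cite[\S\S4.2--4.3]{Str}. First, the natural filtration of $\mathfrak l_{\kb}$ is determined by its Lie algebra structure. So it descends to a filtration $(\mathfrak l_{(i)})$ of $\mathfrak l$. Second, put $V=\mathfrak l_{(-1)}/\mathfrak l_{(0)}$. Over $\kb$, the image of $\mathfrak l_{(0)}$ in $\mathfrak{gl}(V)$ is $\mathfrak{gl}(V)$, or $\mathfrak{sl}(V)$ with $\dim V\geq2$, or $\mathfrak{sp}(V)$, or $\mathfrak{csp}(V)$. In the last two cases the symplectic form is unique up to a scalar, so it may be chosen over $k$. In every case some $x\in\mathfrak l_{(0)}$ has the eigenvalue $1$ on $V$, and hence on $\mathfrak l$.
\end{proof}

For a restricted Lie algebra $\g$, let $\g_t$ be the restricted subalgebra generated by its semisimple elements. If $s$ is semisimple then $[s,[s,\g]]=[s,\g]$.

\begin{lemma}\label{lie} Let $\g$ be a finite-dimensional restricted Lie algebra over a perfect field $k$, with $p>3$ or $|k|\geq\dim\g$. Then $[s,\g]\subseteq\g_t$ for every semisimple $s\in\g$.
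\end{lemma}
\begin{proof} \underline{Case 1.} Suppose $|k|\geq\dim\g$. Choose $q=p^n$ with $n\geq1$ and $\dim\g\leq q\leq|k|$. Let $\mathfrak c$ be the centre of $\g$. By Jordan decomposition, $x^{[p]^n}\in\g_t+\mathfrak c$ for every $x\in\g$. So for $v\in\g$ the polynomial
$$\lambda\mapsto(s+\lambda v)^{[p]^n}-\lambda^qv^{[p]^n}$$
maps $k$ into $\g_t+\mathfrak c$. Its degree is less than $|k|$, so its linear coefficient $(\ad s)^{q-1}v$ lies in $\g_t+\mathfrak c$. Applying $\ad s$ gives $[s,\g]=(\ad s)^q\g\subseteq\g_t$.

\underline{Case 2.} Suppose $k$ is finite and $p>3$. We use induction on $\dim\g$, and may assume that $\g$ is not abelian. Let $\mathfrak i$ be a minimal non-zero restricted ideal.

Assume first that $\mathfrak i\neq\g$. Semisimple elements of $\g/\mathfrak i$ lift to $\g$, so induction gives $[s,\g]\subseteq\g_t+\mathfrak i$. Hence $[s,\g]\subseteq\g_t+[s,\mathfrak i]$, and it suffices to show that $[s,\mathfrak i]\subseteq\g_t$. For semisimple $t\in\mathfrak i$, induction gives
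$$[t,\g]=[t,[t,\g]]\subseteq[t,\mathfrak i]\subseteq\mathfrak i_t.$$
So $\mathfrak i_t$ is a restricted ideal of $\g$. If $\mathfrak i_t=\mathfrak i$ we are done. Otherwise $\mathfrak i_t=0$, and $\mathfrak i$ is $p$-nilpotent. By minimality $\mathfrak i$ equals its own centre. Then $\mathfrak i^{[p]}$ is central in $\g$ and properly contained in $\mathfrak i$, so it is zero. For $v\in\mathfrak i$, Jacobson's formula now gives
$$(s+v)^{[p]^n}=s^{[p]^n}+(\ad s)^{p^n-1}v.$$
The left side is semisimple for $n\geq\dim\g$. So $[s,\mathfrak i]\subseteq\g_t$.

Now assume that $\mathfrak i=\g$. A minimal non-zero Lie ideal $\mathfrak l$ generates $\g$ as a restricted algebra. So $\mathfrak l$ is non-abelian and its ideals are ideals of $\g$, which means that $\mathfrak l$ is simple. Lemma \ref{simple} gives $x,v\in\g$ with $[x,v]=v\neq0$. The action on $kv$ is a surjective restricted homomorphism $\langle x\rangle\to k$. The additive map $a\mapsto a^{[p]}-a$ is not surjective on $k$, so it is not surjective on the finite group $\langle x\rangle$. Hence it is not injective, and there is an element $t\neq0$ with $t^{[p]}=t$.

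The space $[t,\g]$ is spanned by eigenvectors $w$ of $\ad t$ with eigenvalues in $\mathbb F_p^{\times}$. For such $w$, the restricted subalgebra $kt+\langle w\rangle$ has the non-zero abelian restricted ideal $\langle w\rangle$, so it is not $\g$. By induction $w\in\g_t$. Thus $\g_t$ contains the restricted subalgebra generated by $[t,\g]$. This subalgebra is non-zero as $\g$ has zero centre, and it is an ideal as $\g=\ker(\ad t)\oplus[t,\g]$. So $\g_t=\g$.
\end{proof}

\begin{lemma}\label{tangent} Let $k$ be perfect, with $p>3$ or $|k|\geq\dim\g$. Then every toroid $T$ of $G$ acts trivially on $\g/\Lie(G_t)$.
\end{lemma}
\begin{proof} By density of Frobenius kernels we may assume that $T$ is finite and non-trivial. We use induction on $|T|$, for all $G$ at once. As $\g_t\subseteq\Lie(G_t)$, Lemma \ref{lie} shows that $T_1$ acts trivially. Put $Z=Z_G(T_1)$. By linear reductivity, $\Lie(Z)/\Lie(Z_t)$ maps onto $\g/\Lie(G_t)$.

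Put $\overline Z=Z/T_1$. The preimage of $\overline Z_1$ in $Z$ is the preimage of $T_1^{(p)}$ under Frobenius, so its order is at most $|Z_1||T_1|$. Hence $\dim\Lie(\overline Z)\leq\dim\g$. By induction, $T/T_1$ acts trivially on $\Lie(\overline Z)/\Lie(\overline Z_t)$. Preimages of toroids of $\overline Z$ are toroids, so $Z_t$ is the preimage of $\overline Z_t$. Therefore $\Lie(Z)/\Lie(Z_t)$ embeds in $\Lie(\overline Z)/\Lie(\overline Z_t)$, and the lemma follows.
\end{proof}

\heading{Proof of Theorem \ref{gen}.}
\begin{proof} (a). Put $H=G_t$, and let $T$ be a toroid of $G$. We claim that $T$ acts trivially on each of the finite local schemes $X_r=G_rH/H$. This is clear for $r=0$. Assume it for some $r$.

Put $\overline G=G/G_r$. Its Lie algebra $\overline{\g}$ has dimension at most $\dim\g$. By Proposition \ref{lift}(c), the image $\overline H$ of $H$ is $\overline G_t$. So $T$ acts trivially on $\overline{\g}/\overline{\mathfrak h}$ by Lemma \ref{tangent}, where $\overline{\mathfrak h}=\Lie(\overline H)$. The coordinate ring of $Y=\overline G_1/\overline H_1$ is dual to $u(\overline{\g})\otimes_{u(\overline{\mathfrak h})}k$, where $u$ denotes the restricted enveloping algebra. This module is filtered by quotients of symmetric powers of $\overline{\g}/\overline{\mathfrak h}$. By linear reductivity, $T$ acts trivially on $Y$.

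There is a $T$-equivariant map $X_{r+1}\to Y$ whose fibre over the base point $e$ is $X_r$. It gives an exact sequence
$$0\to T_eX_r\to T_eX_{r+1}\to T_eY.$$
So $T$ acts trivially on $T_eX_{r+1}$. It therefore acts trivially on each quotient $\mathfrak m^i/\mathfrak m^{i+1}$ of the local ring of $X_{r+1}$, and hence on $X_{r+1}$. This proves the claim.

The claim says that the closed subscheme $\{g: g^{-1}Tg\subseteq H\}$ of $G$ contains every $G_r$. So it contains $G^{\circ}$. Thus every toroid lies in the kernel of the action of $G^{\circ}$ on $G^{\circ}/H$. This kernel is contained in $H$, so it equals $H$, and $H$ is normal in $G^{\circ}$.

By Proposition \ref{lift}(c), $G^{\circ}/H$ has no non-trivial toroid, so it is unipotent by (S3). A homomorphism to a unipotent group kills all toroids. Hence $H$ is the smallest normal subgroup of $G^{\circ}$ with unipotent quotient. For the same reason $(G_K)_t\subseteq H_K$ for every field extension $K/k$, and the reverse inclusion is clear. Finally, $H_{\kb}=(G_{\kb})_t$ is normalised by $G^{\circ}_{\kb}$ and by $G(\kb)$, so $H$ is normal in $G$.

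(b). The algebra $\g$ has no non-zero $p$-nilpotent element, so by Jordan decomposition all its elements are semisimple. The same then holds for $\Lie(G^{[r]})\subseteq\g$, and for its Frobenius twist $\Lie(G/G_r)$. Hence $(G/G_r)_t$ contains $G_{r+1}/G_r$. By Proposition \ref{lift}(c), $G_{r+1}\subseteq G_tG_r$. So $G_t$ contains every $G_r$, and $G_t=G$.
\end{proof}

\heading{Proof of Theorem \ref{counter}.}

The six examples below establish (i)--(vi), in that order. We repeatedly use the following observation. Let a group $A$ act linearly on a vector group $V$. Then every toroid of $V\rtimes A$ has the form
\begin{equation}\label{conj} bSb^{-1}=\{(b-sb,s):s\in S\},\end{equation}
with $S$ a toroid of $A$ and $b\in V(k)$. Indeed, the toroid meets $V$ trivially, and $H^1(S,V)=0$. If $V^S=0$, then the centraliser of this toroid is $bZ_A(S)b^{-1}$.

In the first three examples $k$ is imperfect and $c\in k\setminus k^p$.

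\begin{example} Let $U=\{(x,y)\in\Ga^2:x^p=cy^p\}$ and $G=U\rtimes\Gm$, with the scalar action. For $b\in k^2$, the intersection $G\cap b\Gm b^{-1}$ is given by $(1-t)^p(b_1^p-cb_2^p)=0$. So it is isomorphic to $\mu_p$ unless $b=0$. By (\ref{conj}) we have $\Gm\subseteq G_t\subseteq U_1\rtimes\Gm$. The normal closure of $\Gm$ is $G$, so $G_t$ is not normal.
\end{example}

\begin{example}\label{experfect} Let $\mathrm{SL}_2$ act by left multiplication on the space $V$ of $2\times2$ matrices. Writing $a^{(p)}$ for the entrywise $p$'th power, put
$$G=\{(a,g)\in V\rtimes\mathrm{SL}_2: a^{(p)}=c(I-g^{(p)})\}.$$
Over $\kb$ this is the conjugate of $V_1\rtimes\mathrm{SL}_2$ by $c^{1/p}I\in V(\kb)$. So $G$ is connected and perfect, and $G_{\kb}$ contains a copy of $\Gm$.

Let $bSb^{-1}$ be a toroid of $G$. Then $F(S)$ fixes $b^{(p)}-cI$, so $S^{[1]}_{\kb}$ fixes $b-c^{1/p}I$. The fixed space of $S^{[1]}$ is defined over $k$, and $1,c^{1/p}$ are linearly independent over $k$. Hence $S^{[1]}$ fixes $I$, so it is trivial. Thus $G_t\subseteq G_1\neq G$. In particular, $G$ has no regular toroid.
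\end{example}

\begin{example} Let $G$ be the commutative group of height $1$ whose Lie algebra has basis $x,t$, with $x^{[p]}=ct$ and $t^{[p]}=t$. This is a standard non-split extension of $\alpha_p$ by $\mu_p$. Since $(ax+bt)^{[p]}=(a^pc+b^p)t$, the $p$-map is injective. So $G$ has no non-trivial unipotent subgroup, while $G_t=\mu_p$.
\end{example}

From now on $k$ is any field of characteristic $p$.

\begin{example} Let $A=\mu_p\times\Ga$ act on $V=\Ga^3$ by
$$(t,g)\cdot(x,y,z)=t\,(x+gz,\ y+g^pz,\ z),$$
and let $G=\alpha_{p^2}^3\rtimes A$. Its maximal toroids are the groups $b\mu_pb^{-1}$ with $b\in V(k)$. So its Cartan subgroups are the groups $C_b=(G\cap bAb^{-1})^{\circ}$. The $V$-component of $b(t,g)b^{-1}$ is
$$(1-t)b-t\,b_3\,(g,g^p,0).$$
If $b_3\neq0$, this lies in $\alpha_{p^2}^3$ only when $g^{p^2}=0$. Hence every $C_b$ lies in $U\rtimes A$, where $U=\alpha_{p^2}\times\alpha_p\times\alpha_p$. So $A\subseteq G_c\subseteq U\rtimes A$. But the commutator of $1\in\Ga$ with $(0,0,z)$, for $z\in\alpha_{p^2}$, is $(z,z,0)$. This does not lie in $U$ in general, so $G_c$ is not normal.
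\end{example}

The last two examples use a group with a unipotent quotient onto which no unipotent subgroup maps. For a $k$-algebra $R$ let $V(R)=R[u]/(u^p)$. Let $f\mapsto f^{(p)}$ be the ring endomorphism of $V(R)$ which raises each coefficient to the $p$'th power. Put $\exp(su)=\sum_{i<p}s^iu^i/i!$, which is multiplicative in $s$. Let $P(R)$ consist of the operators
$$v(u)\mapsto f(u)\,v(u+s),\qquad\text{where } f\in V(R)^{\times},\quad s^p=0,\quad f^{(p)}=\exp(su).$$
Since $f(u+s)^{(p)}=f^{(p)}(u)$ when $s^p=0$, this defines an infinitesimal subgroup $P$ of $\mathrm{GL}(V)$. The map $\sigma(f,s)=s$ is a quotient map $P\to\alpha_p$ with kernel $P_1$. The group $V^{\times}$ is the product of the scalars and a unipotent group. So the only non-trivial toroid of $P$ is the group $\mu_p$ of scalars.

\begin{lemma}\label{P} Every unipotent subgroup of $P$ lies in $\ker\sigma$.
\end{lemma}
\begin{proof} Such a subgroup fixes some non-zero $v\in V(k)$. So its points $(f,s)$ satisfy
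$$f(u)\,v(u+s)=v(u).$$
Let $u^j$ be the lowest power of $u$ occurring in $v$. Raising coefficients to the $p$'th power gives $(\exp(su)-1)u^j=0$. If $j<p-1$, this forces $s=0$. If $j=p-1$, we multiply the displayed equation by $u+s$ and obtain $0=su^{p-1}$. So again $s=0$.
\end{proof}

\begin{example} Let $M=\alpha_{p^2}\rtimes\mu_p$, as in \cite[Rem.\ 4.5]{Se1}, with the scalar action. The quotient map $M\to\alpha_p$, $(a,t)\mapsto a^p$, has kernel $M_1$. Let $G=P\times_{\alpha_p}M$. The induced quotient map $G\to\alpha_p$ has kernel $P_1\times M_1=G_1$. By Lemma \ref{P}, every unipotent subgroup of $G$ lies in $G_1$.

A maximal toroid $T$ of $G$ lies in $P_1\times M_1$. Its image in $M$ is non-trivial, since otherwise $T\times\mu_p$ would be a larger toroid. By (\ref{conj}), this image is its own centraliser in $M$. So $Z_G(T)$ maps into $M_1$, and hence lies in $G_1$. Therefore $G_c\subseteq G_1\neq G$.
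\end{example}

\begin{example} An element $(f,s)$ of $P$ multiplies $v^{(p)}$ by $\exp(su)$, which has constant term $1$. So $\lambda(v,g)=v(0)^p$ defines a homomorphism $\lambda:V\rtimes P\to\Ga$. Let $G$ be the subgroup on which $\lambda=\sigma$. It is connected, and $\sigma$ is non-trivial on it. We show that $\sigma$ kills every nilpotent subgroup $H$ of $G$.

We may assume $k=\kb$. As $\sigma$ kills $H(k)$, we may also assume that $H$ is connected. If $H$ is unipotent, apply Lemma \ref{P} to its image in $P$. Otherwise $H$ has a non-trivial central toroid, by (S3). By (\ref{conj}) this toroid is $b\mu_pb^{-1}$ for some $b\in V(k)$, and $H\subseteq bPb^{-1}$. The homomorphism $\lambda$ kills $P$, and hence $bPb^{-1}$. So $\sigma=\lambda=0$ on $H$. Thus the nilpotent subgroups of $G$ do not generate it.
\end{example}

This completes the proof of Theorem \ref{counter}. \qed

\end{document}
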